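\documentclass[11pt,leqno]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dive}{div}

\title{\bf The sharp smoothing effect for Schr\"odinger equations with unbounded potentials outside an arbitrary obstacle}
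\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Locally in space and on average in time, solutions of the free Schr\"odinger equation are half a derivative smoother than their data. This is the Kato smoothing effect of Constantin--Saut \cite{CS}, Sj\"olin \cite{Sj} and Vega \cite{V}. Doi \cite{D} proved it on $\R^d$ for non trapping metrics and for potentials which are symbols of order two. Burq--G\'erard--Tzvetkov \cite{BGT} proved it for the Laplacian outside a non trapping obstacle.

Our starting point is the theorem of Robbiano and Zuily \cite{RZ1}, which combines these two situations. They obtain the gain of half a derivative outside a smooth non trapping obstacle having no contact of infinite order with the rays, when the potential is a symbol of order two bounded from below. Aloui--Khenissi--Robbiano \cite{AKR} extended it to inhomogeneous and damped equations, with the same potentials. For another approach on $\R^d$, see Prouff \cite{P}.

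Two causes of loss have been studied separately. The first is trapping. Burq \cite{B2} showed that it rules out the gain $1/2$, and that the gain $1/2-\eps$ survives outside suitable unions of convex obstacles; see also Christianson--Wunsch \cite{CW}. The second is the growth of the potential. For symbols of order $m>2$ on $\R^d$, in non trapping geometry, the gain $1/m$ is due to Yajima--Zhang \cite{YZ} and Robbiano--Zuily \cite{RZ2}.

In this paper we allow any compact obstacle and any locally bounded potential. To the obstacle we attach a length $M(\la)$, which measures how far a wave of frequency $\la$ can travel while staying near it. To a modulus of continuity $\omega$ we attach a length $L_\omega(\la)$, which measures the distance at which a potential with this modulus can send the wave back. We prove that the best gain valid for all these potentials is exactly the factor
\[
\Big(1+\frac{L_\omega(\la)}{M(\la)}\Big)^{1/2}.
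\]
For the potentials of \cite{RZ1} the formula is exact for each potential separately. In particular we obtain a necessary and sufficient condition for the estimate of \cite{RZ1}, and we remove the assumption on the order of contact.

The upper bound relies on a multiplier of Morawetz type \cite{M}, \cite{PV}, cut off at the distance $L_\omega(\la)$. Several known ideas enter here. Estimates far from the obstacle are insensitive to trapping (Burq \cite{B1}, Cardoso--Vodev \cite{CV}). Passing from there to the trapped region costs only the square root of the loss in the resolvent (Burq--Zworski \cite{BZ}, Datchev--Vasy \cite{DV}). A rough potential can be regularized at a scale depending on the frequency (see for instance Galkowski--Shapiro \cite{GS}).

The main new step is the lower bound. The wave which leaks out of a trapping obstacle is not known explicitly, and we need a potential which returns it to the trapped region again and again. We build this mirror from thin oscillating layers. It has the size of the potential of von Neumann and Wigner \cite{NW}, but it need not be radial and it is not given by a formula. Each layer solves a minimization problem, which we analyze with an adjoint state as in optimal control. The Wronskian of the state and the adjoint state shows that each layer reflects a definite part of the wave.

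The results are stated in Section 2. Section 3 reduces them to bounds on spectral clusters and records two identities. The upper bound is proved in Section 4. In Section 5 we show that the factor $M$ is needed, and in Section 6 we construct the mirror. The proofs are completed in Section 7. The appendix (Section 8) contains the construction of a convex distance function and the proofs of two technical lemmas.

\section{Statement of the results}

Let $K\subset\{|x|<R_0\}$ be a compact subset of $\R^d$ and $\Omega=\R^d\setminus K$. No regularity of $K$ is assumed. Let $a=(a^{jk})$ be a measurable real symmetric matrix on $\Omega$ such that
\begin{equation}\label{ell}
c|\xi|^2\le\sum_{j,k}a^{jk}(x)\xi_j\xi_k\le C|\xi|^2,\qquad c>0.
\end{equation}
For $|x|>R_0$ we assume, as in \cite{RZ1}, that $a$ is smooth and that
\begin{equation}\label{symb}
|\partial^\alpha a(x)|\le C_\alpha|x|^{-|\alpha|}\ \text{ for all }\alpha,\qquad \partial a(x)=o(|x|^{-1})\ \text{ as }|x|\to\infty .
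\end{equation}
We denote by $P_0$ the self adjoint operator on $L^2(\Omega)$ defined by the form $\int\sum a^{jk}\partial_ju\,\partial_k\bar u$, either on $H^1_0(\Omega)$ (Dirichlet condition) or on $H^1(\Omega)$ (Neumann condition). Let $B=\Omega\cap\{|x|<R_1\}$, where $R_1$ is any sufficiently large fixed radius (see Section 3). For $\la\ge1$ we set
\begin{equation}\label{M}
M(\la)=1+\la\,\big\|\one_B(P_0-\la^2-i)^{-1}\one_B\big\|_{L^2\to L^2}.
\end{equation}
Thus $1\le M(\la)\le2\la$.

A \emph{potential} is a real Borel function $V$ on $\R^d$ which is bounded on bounded sets. Let $\cD$ be the space of elements of $D(P_0)$ with bounded support. A \emph{realization} of $P_0+V$ is a self adjoint extension $P$ of $(P_0+V)|_{\cD}$. Realizations exist because this symmetric operator commutes with complex conjugation. We write $\Lambda=(1+|P|)^{1/2}$.

A \emph{modulus} is a function $\omega:(0,\infty)\times(0,1]\to[1,\infty)$, nondecreasing in each variable, such that $\omega(R,\delta)/\delta$ is nonincreasing in $\delta$. The class $\cV_\omega$ consists of the potentials such that, for some constant $C$ and all $R,\delta$,
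\begin{equation}\label{class}
|V(x)-V(y)|\le C\omega(R,\delta)\quad\text{if } |x|,|y|\le R\text{ and }|x-y|\le\delta .
\end{equation}
Every potential belongs to such a class. We set
\begin{equation}\label{L}
L_\omega(\la)=\sup\{R>0:\ R\,\omega(R,1/\la)\le\la\}.
\end{equation}
Then $L_\omega(\la)\le\la$, and $L_\omega(\la)\to\infty$ as $\la\to\infty$.

Throughout, $\gamma:[1,\infty)\to[1,\infty)$ is a Borel function such that $\gamma(\la)\le C\gamma(\mu)$ when $|\la-\mu|\le1$. We say that $\gamma$ is a \emph{gain} for $P$ if for all $T>0$ and $R\ge1$ there is $C$ such that
\begin{equation}\label{gain}
\int_0^T\big\|\gamma(\Lambda)e^{itP}u_0\big\|^2_{L^2(\Omega\cap\{|x|<R\})}\,dt\le C\|u_0\|_{L^2(\Omega)}^2,\qquad u_0\in D(\gamma(\Lambda)).
\end{equation}
The Kato effect corresponds to $\gamma(\la)=\la^{1/2}$. Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{ell} and \eqref{symb}, and let $\omega$ be a modulus. The following are equivalent.
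\begin{itemize}
\item[(i)] $\gamma$ is a gain for every realization of $P_0+V$, for every $V\in\cV_\omega$.
\item[(ii)] The same holds for every smooth nonnegative $V\in\cV_\omega$.
\item[(iii)] There is $C$ such that
\begin{equation}\label{formula}
\gamma(\la)^2\le C\Big(1+\frac{L_\omega(\la)}{M(\la)}\Big),\qquad\la\ge1 .
\end{equation}
\end{itemize}
When they hold, the constant in \eqref{gain} can be taken equal to $C'R$, with $C'$ independent of $R$.
\end{theorem}

Let $\cV_2$ be the class given by $\omega(R,\delta)=1+R\delta$. It contains all sums $V_1+V_2$ with $|\partial V_1|\le C\langle x\rangle$ and $V_2$ bounded, hence all the potentials of \cite{RZ1}. In this class the potential has no influence on the gain.

\begin{theorem}\label{quad}
Assume \eqref{ell} and \eqref{symb}. Let $V\in\cV_2$ and let $P$ be a realization of $P_0+V$. Then $\gamma$ is a gain for $P$ if and only if $\gamma(\la)^2\le C\la/M(\la)$ for some $C$ and all $\la\ge1$.
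\end{theorem}

\begin{theorem}\label{kato}
Assume \eqref{ell} and \eqref{symb}. The following are equivalent.
\begin{itemize}
\item[(i)] $\la^{1/2}$ is a gain for some realization of $P_0+V$, for some potential $V$.
\item[(ii)] $\la^{1/2}$ is a gain for every realization of $P_0+V$, for every $V\in\cV_2$.
\item[(iii)] $M$ is bounded.
\item[(iv)] For each $R$ there are $C,\la_0$ such that $\la\|w\|\le C\|(P_0-\la^2)w\|$ for all $\la\ge\la_0$ and all $w\in D(P_0)$ supported in $\{|x|<R\}$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{geo}
Assume in addition that $\Omega$ has smooth boundary, that $a\in C^\infty(\overline\Omega)$, and that $P_0$ carries the Dirichlet condition. Suppose that no generalized bicharacteristic of $\partial_t^2+P_0$ remains over a bounded subset of $\overline\Omega$ for all $t\in\R$. Then $M$ is bounded, so $(1+L_\omega)^{1/2}$ is a gain for every $V\in\cV_\omega$. Contacts of infinite order are allowed.
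\end{corollary}

\begin{remarks}
(i) Under the assumptions of \cite{RZ1} the only realization is the operator $P_D$ of that paper. Applying \eqref{gain} to $\Lambda^su_0$, we recover \cite[Theorem 2.1]{RZ1} from Corollary \ref{geo}, for all real $s$. Since the constant is $O(R)$, a dyadic summation allows one to replace the cut-off by $\langle x\rangle^{-1/2-\eps}$.

(ii) Here are three classes. The last column gives the best gain when $M$ is bounded.
\[
\begin{array}{l|l|l|l}
\text{assumption on }V&\omega(R,\delta)&\text{order of }L_\omega(\la)&\text{best gain}\\ \hline
|\partial V|\le C\langle x\rangle^{m-1},\ m\ge2&1+R^{m-1}\delta&\la^{2/m}&\la^{1/m}\\
|V|\le C\langle x\rangle^{m},\ m\ge0&1+R^m&\la^{1/(m+1)}&\la^{1/(2m+2)}\\
|V|\le Ce^{|x|}&e^R&\log(2+\la)&(\log(2+\la))^{1/2}
\end{array}
\]
Thus quadratic growth alone gives exactly $1/6$ of a derivative. If $M(\la)\asymp\la^\beta$, the first two exponents become $(\frac1m-\frac\beta2)_+$ and $(\frac1{2m+2}-\frac\beta2)_+$.

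(iii) Any smoothing estimate known without potential can be transferred. For the convex obstacles of \cite{B2}, $\la^{1/2-\eps}$ is a gain for $P_0$. Theorem \ref{quad} gives $M(\la)\le C\la^{2\eps}$, and Theorem \ref{main} gives the gain $\la^{1/m-\eps}$ when $|\partial V|\le C\langle x\rangle^{m-1}$, $m\ge2$.

(iv) No class larger than $\cV_2$ has the full Kato effect. Indeed \eqref{formula} with $\gamma=\la^{1/2}$ implies $L_\omega(\la)>c\la$ for large $\la$. Then $\omega(c\la,1/\la)\le1/c$, and therefore $\omega(R,\delta)\le C(1+R\delta)$.

(v) Beyond $\cV_2$, optimality refers to the class. The potentials which prove it are smooth but oscillating, and we do not determine the best gain for each individual superquadratic symbol. Magnetic and time dependent potentials, which are allowed on $\R^d$ in \cite{RZ2}, are not considered here.
\end{remarks}

\section{Reduction to spectral clusters}

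Norms without index are those of $L^2(\Omega)$ or of operators on it. Given a realization $P$, let $\Pi_E=\one_{[E,E+1)}(P)$. The first lemma is a local in time form of Kato's criterion \cite{K}.

\begin{lemma}\label{cluster}
$\gamma$ is a gain for $P$ if and only if, for every $R$,
\[
\Gamma(R):=\sup_{E\in\R}\ \gamma\big((1+|E|)^{1/2}\big)^2\,\|\one_{\{|x|<R\}}\Pi_E\|^2<\infty .
\]
In that case \eqref{gain} holds with the constant $C_{T,\gamma}\Gamma(R)$.
\end{lemma}

\begin{proof}
Let $\mathcal G=\one_{\{|x|<R\}}\gamma(\Lambda)$. By the assumption on $\gamma$, $\sup_E\|\mathcal G\Pi_E\|^2$ is comparable to $\Gamma(R)$. Choose $\eta\in\mathcal S(\R)$ with $|\eta|\ge1$ on $[0,T]$ and $\widehat\eta$ supported in $(-1,0)$. Then $\widehat\eta(E-P)=\Pi_E\widehat\eta(E-P)$, and Plancherel's formula gives
\[
\int\|\eta(t)\mathcal Ge^{itP}u_0\|^2dt=\frac1{2\pi}\int\|\mathcal G\widehat\eta(E-P)u_0\|^2dE\le C_T\sup_E\|\mathcal G\Pi_E\|^2\|u_0\|^2 .
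\]
Conversely, $k(s)=\int_0^1e^{its}dt$ satisfies $|k|\ge1/2$ on $[0,1]$. If $u=\Pi_Eu$, then $u=\int_0^1e^{it(P-E)}u_0\,dt$ with $u_0=k(P-E)^{-1}u$. So \eqref{gain} with $T=1$ gives $\|\mathcal Gu\|\le C\|u\|$.
\end{proof}

For $|x|>R_0$ we use the Riemannian metric $g=a^{-1}$. The gradient $\nabla$, the Hessian $\nabla^2$ and the lengths of vectors refer to $g$. Integrals and $\dive$ refer to Lebesgue measure, so that $P_0=-\dive\nabla$. Although $a$ need not have a limit at infinity, there is a good radial variable.

\begin{lemma}\label{dist}
There are $r_0\ge1$ and a Lipschitz function $r:\R^d\to[r_0,\infty)$, comparable to $\langle x\rangle$ and equal to $r_0$ for $|x|\le R_0+1$, with the following properties. On $\{r>r_0\}$ it is smooth, and with $N=\nabla r$, $h=\dive N$ we have
\begin{equation}\label{r}
|N|=1,\qquad\nabla^2r\ge\frac1{2r}(g-dr^2),\qquad|h|\le\frac Cr,\qquad|\nabla h|\le\frac C{r^2}.
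\end{equation}
\end{lemma}

The proof is in Section 8.1. The condition on $R_1$ in \eqref{M} is that $\Omega\cap\{r\le r_0+7\}\subset B$. We write $\|u\|_{s,t}$ for the norm in $L^2(\Omega\cap\{s<r<t\})$; thus $\|u\|_{0,t}$ includes the region near the obstacle. We fix a smooth nonincreasing $\psi$, equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$.

If $u\in D(P)$, then $(P_0+V)u=Pu$ in distributions for $|x|>R_0$, so $u$ is locally $H^2$ there. Let $\chi\in C_0^\infty(\R^d)$ be equal to $1$ for $|x|\le R_0+1$. Testing $Pu$ against $\chi w$ with $w\in D(P_0)$, we get
\begin{equation}\label{loc}
\chi u\in\cD,\qquad P_0(\chi u)=\chi(P-V)u+[P_0,\chi]u .
\end{equation}

We shall use two identities, for functions $u$ which are locally $H^2$ in $\{|x|>R_0\}$. Let $f=f(r)$ be smooth, real and zero near $r_0$. Let $U$ be smooth and real, let $E\in\R$, and put $\cX u=2fNu+(f'+fh)u$. If $f$ or $u$ vanishes for large $r$, then
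\begin{equation}\label{mor}
\begin{split}
2\int\big(f'|Nu|^2+f\,\nabla^2r(\nabla u,\nabla\bar u)\big)={}&\Re\int(P_0+U-E)u\;\overline{\cX u}+\int f\,(NU)|u|^2\\
&-\Re\int\bar u\,\langle\nabla u,\nabla(f'+fh)\rangle .
\end{split}
\end{equation}
This follows by integration by parts. Indeed the field $fN$ has covariant derivative $f'dr^2+f\nabla^2r$ and divergence $f'+fh$, and $\Re(u\,\overline{\cX u})=\dive(fN|u|^2)$.

Next, let $F=(P_0+V-E)u$ and let $\zeta$ be a real cut-off supported in $\{|x|>R_0\}$, with $\zeta u$ of bounded support. Then
\begin{equation}\label{en}
\int\zeta^2|\nabla u|^2+2\Re\int\zeta\bar u\,\langle\nabla\zeta,\nabla u\rangle=\int\zeta^2(E-V)|u|^2+\Re\int\zeta^2F\bar u .
\end{equation}
By \eqref{loc}, this also holds for $u\in D(P)$ when $\zeta=1$ on $\{|x|\le R_0+1\}$.

\section{The mass of a cluster in a ball is $O((M+R)/L)$}

We say that $V$ satisfies $(\cC_{\la,L})$ if $|V|\le\la^2/2$ on $\{r\le4L\}$ and if there is a smooth real $U$ such that
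\[
|V-U|\le\la/L,\qquad|\nabla U|\le\la^2/L\qquad\text{on }\{r_0<r<4L\}.
\]
This condition is preserved when $L$ decreases.

\begin{lemma}\label{moll}
If $V\in\cV_\omega$, there is $c\in(0,1]$ such that $(\cC_{\la,cL_\omega(\la)})$ holds for all large $\la$.
\end{lemma}

\begin{proof}
Let $R=L_\omega(\la)/2$, so that $\omega(R,1/\la)\le\la/R$. Let $U$ be the mollification of $V$ at the scale $1/\la$. For $|x|\le R-1$, \eqref{class} gives $|V-U|\le C\la/R$ and $|\partial U|\le C\la^2/R$. Dividing the segment $[0,x]$ into pieces of length at most $1/\la$, we also get $|V(x)|\le|V(0)|+C(1+\la|x|)\la/R$. Since $|x|\le Cr$, it suffices to take $c$ small and then $\la$ large.
\end{proof}

\begin{proposition}\label{ext}
Let $b\ge r_0$ and $b+3\le R\le L\le\la$, and assume $(\cC_{\la,L})$. Let $u$ be locally $H^2$ in $\{|x|>R_0\}$ and $F=(P_0+V-\la^2)u$. Then, with $C$ depending only on $a$ and $r$,
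\[
\|u\|_{b+3,R}^2+\la^{-2}\|\nabla u\|_{b+3,R}^2\le C\,\frac RL\,\cA^2,\qquad\text{where }\ \cA=\|u\|_{b,4L}+\frac L\la\|F\|_{b,4L}.
\]
\end{proposition}

\begin{proof}
First, \eqref{en} gives $\|\nabla u\|_{b+1,3L}\le C\la\cA$. We apply \eqref{mor} with $E=\la^2$ and
\[
f(r)=\big(1-\psi(r-b+1)\big)\,\psi(r/L)\,\frac r{r+R}.
\]
This function is supported in $[b+1,3L]$. It satisfies $0\le f\le1$, $|f'|+|f''|\le C$ and $f'\ge-C/L$. On $[b+2,2R]$, both $f'$ and $f/(2r)$ are at least $1/(9R)$. By \eqref{r}, the left side of \eqref{mor} is therefore at least
\[
\frac2{9R}\|\nabla u\|_{b+2,2R}^2-C\frac{\la^2}L\cA^2 .
\]
On the support of $f$, the function $(P_0+U-\la^2)u=F-(V-U)u$ has norm at most $(\la/L)\cA$, and $\|\cX u\|\le C\la\cA$. So the first two terms on the right of \eqref{mor} are $O(\la^2\cA^2/L)$. The third is $O(\la\cA^2)$, and $\la\le\la^2/L$. Hence
\[
\|\nabla u\|_{b+2,2R}^2\le C\la^2\frac RL\cA^2 .
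\]
Finally we use \eqref{en} with $\zeta$ supported in $\{b+2\le r\le2R\}$, equal to $1$ on $\{b+3\le r\le R\}$, and with bounded gradient. Since $\la^2-V\ge\la^2/2$, we obtain
\[
\frac{\la^2}2\|u\|_{b+3,R}^2\le2\|\nabla u\|^2_{b+2,2R}+C\cA^2+\frac\la L\cA^2,
\]
which completes the proof.
\end{proof}

\begin{proposition}\label{upper}
Let $V\in\cV_\omega$ and let $P$ be a realization of $P_0+V$. There is $C$ such that, for all large $\la$ and all $R\ge1$,
\[
\|\one_{\{r<R\}}\Pi_{\pm\la^2}\|^2\le C\,\frac{M(\la)+R}{L_\omega(\la)}.
\]
\end{proposition}

\begin{proof}
Let $L=cL_\omega(\la)$ be given by Lemma \ref{moll}, and let $M=M(\la)$. We may assume $r_0+7\le R\le L$. Let $u=\Pi_{\la^2}u$ with $\|u\|=1$. Since $\|(P-\la^2)u\|\le1$, Proposition \ref{ext} with $b=r_0$ gives
\begin{equation}\label{out}
\|u\|_{r_0+3,R}^2+\la^{-2}\|\nabla u\|_{r_0+3,R}^2\le CR/L .
\end{equation}
It remains to estimate $u$ near the obstacle.

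Set $G=(P_0-\la^2-i)^{-1}$ and $\mathcal O=\{r_0+6<r<r_0+7\}$. If $F$ is supported in $\{r\le r_0+3\}$ and $w=G^*F$, then
\[
\|w\|^2=|\Im(F,w)|\le\frac M\la\|F\|^2 .
\]
For $r>r_0+3$ we have $(P_0-\la^2)w=-iw$. Proposition \ref{ext}, applied with zero potential, $b=r_0+3$ and the length $\la$ in place of $L$, gives $\|w\|^2_{L^2(\mathcal O)}\le C\|w\|^2/\la$. By duality,
\begin{equation}\label{sqrt}
\|\one_{\{r<r_0+3\}}G\one_{\mathcal O}\|\le CM^{1/2}/\la .
\end{equation}
Let $\chi=\psi(r-r_0-4)$. By \eqref{loc},
\begin{equation}\label{chiu}
(P_0-\la^2-i)\chi u=\chi(P-\la^2-i-V)u+[P_0,\chi]u .
\end{equation}
The first term on the right is supported in $B$ and has norm $O(1)$. The second vanishes outside $\mathcal O$ and has norm $O(\la L^{-1/2})$, by \eqref{out} with $R=r_0+7$. Using \eqref{M} and \eqref{sqrt}, and then $M\le2\la$ and $L\le\la$, we get
\[
\|u\|_{0,r_0+3}\le CM/\la+C(M/L)^{1/2}\le C(M/L)^{1/2}.
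\]

If instead $u=\Pi_{-\la^2}u$ and $\|u\|=1$, then \eqref{en} with $\zeta=\psi(r/L)$ and $E=-\la^2$ gives $\la^2\|\zeta u\|^2\le C$. This is stronger than the claim.
\end{proof}

\section{The factor $M$ cannot be removed}

From now on we fix $b$ such that $B\subset\{r<b\}$, and we set $B'=\Omega\cap\{r<b+4\}$.

\begin{proposition}\label{lower}
Let $A_0>0$ and $c_0\in(0,1]$. There are $C$ and $\la_0$, depending only on $P_0,B,B',A_0,c_0$, with the following property. Suppose that $\la\ge\la_0$, that $|V|\le A_0$ on $B'$, and that $(\cC_{\mu,c_0\mu})$ holds for all $\mu\in[\la/2,2\la]$. Then for any realization of $P_0+V$ there is $\mu$ such that
\[
|\mu-\la|\le C,\qquad\|\one_{B'}\Pi_{\mu^2}\|^2\ge\frac{M(\la)}{C\la}.
\]
\end{proposition}

\begin{proof}
Write $M=M(\la)$. We first find $w\in\cD$, vanishing outside $B'$, with $\|w\|=1$ and
\begin{equation}\label{quasi}
(P-\la^2)w=F_1+F_2,\qquad\|F_1\|\le C\la/M,\qquad\|F_2\|\le C\la M^{-1/2},
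\end{equation}
where $F_2$ is supported in $\{b+3\le r\le b+4\}$.

If $M<2$, take $w=e^{i\la r}\zeta(r)$ with a fixed normalized $\zeta\in C_0^\infty((b,b+1))$, and $F_2=0$. Then \eqref{quasi} follows from $|N|=1$.

If $M\ge2$, let $G=(P_0-\la^2-i)^{-1}$. By \eqref{M} there is $F$, vanishing outside $B$, such that $\|F\|\le4\la/M$ and $u=GF$ satisfies $\|u\|_{L^2(B)}=1$. Then $\|u\|^2=|\Im(F,u)|\le4\la/M$. Proposition \ref{ext}, with zero potential and $L=\la$, gives
\[
\|u\|^2_{b+3,b+4}+\la^{-2}\|\nabla u\|^2_{b+3,b+4}\le C/M .
\]
With $\chi=\psi(r-b-1)$ we have $\|\chi u\|\ge1$ and
\[
(P-\la^2)\chi u=F+(V+i)\chi u+[P_0,\chi]u .
\]
Since $M\le2\la$, the function $w=\chi u/\|\chi u\|$ satisfies \eqref{quasi}.

Now write $\pi_j=\Pi_{\la^2+j}$ for $j\in\mathbb Z$. If $|j|\le\la^2/2$, Proposition \ref{ext} at the frequency $(\la^2+j)^{1/2}$ gives $\|\one_{\{b+3<r<b+4\}}\pi_j\|^2\le C/\la$. Hence $\|\pi_jF_2\|^2\le C\la/M$ for these $j$. Let $\Delta=k\la/M$ with $k\ge4$. Separating the indices $|j|\le\la^2/2$ from the others, we obtain
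\begin{align*}
\sum_{|j|>\Delta}\|\pi_jw\|^2&\le8\sum_{|j|>\Delta}\frac{\|\pi_jF_1\|^2+\|\pi_jF_2\|^2}{j^2}\\
&\le C\Big(\frac{\|F_1\|^2}{\Delta^2}+\frac\la{M\Delta}+\frac{\|F_2\|^2}{\la^4}\Big)\le C\Big(\frac1k+\frac1{\la^2}\Big).
\end{align*}
We fix $k$, and then $\la_0$, so large that this is at most $1/2$. There is then $j$ with $|j|\le\Delta$ and $\|\pi_jw\|^2\ge1/(6\Delta)$. Since $w=\one_{B'}w$, the number $\mu=(\la^2+j)^{1/2}$ has the required properties, with $|\mu-\la|\le k$.
\end{proof}

\section{A small potential reflects a given wave}

The next proposition turns a spectral cluster, which is spread over a distance $\mu$, into a quasimode concentrated as if it were spread over a distance $L$.

\begin{proposition}\label{mirror}
There are $C_1$ and $\mu_0$, depending only on $P_0$ and $B'$, with the following property. Let $\mu\ge\mu_0$ and $L\ge b+4$. Let $U$ be a bounded potential satisfying $(\cC_{\mu,\mu})$ and equal for $r\ge L$ to a constant $U_\infty\in[0,\mu^2/2]$. Set
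\[
A=P_0+U-\mu^2,\qquad\Sigma=\|\one_{B'}\one_{[0,1)}(A)\|^2,
\]
and assume $\Sigma>0$. Then there are a real $W\in C_0^\infty(\{r>L\})$ and $v\in\cD$ such that
\begin{gather}
|W|+\mu^{-1}|\partial W|\le C_1\mu/r,\label{W}\\
\|v\|_{L^2(B')}\ge1,\qquad\|v\|^2+\|(A+W)v\|^2\le C_1\Big(1+\frac L{\mu\Sigma}\Big).\label{v}
\end{gather}
\end{proposition}

We need two lemmas, which are proved in Section 8.2. The first says that a potential much larger than $\nu/s$ is harmless at the distance $s$ if it occupies a thin enough layer.

\begin{lemma}\label{thin}
There are $c_1\in(0,1]$ and $C$, depending only on $a$ and $r$, such that the following holds. Let $\nu\ge1$, $s>r_0$, $0<t\le s/5$ and $R\ge s+t$. Let $Z$ be real and supported in $\{s+t\le r\le\min(s+5t,R)\}$, with $|Z|\le c_1\nu/\sqrt{st}$. If $u$ is locally $H^2$ in $\{|x|>R_0\}$ and $F=(P_0+Z-\nu^2)u$, then
\[
\nu\|u\|_{s+t,R}\le C\big(\|rF\|_{s,4R}+\nu\|u\|_{R,4R}+s^{1/2}t^{-3/2}\|u\|_{s,4R}\big).
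\]
\end{lemma}

The second bounds the Wronskian of two functions by moments of their product. Fix a nonzero $\varphi\ge0$ in $C_0^\infty((0,1)^d)$, and put $\varphi_\alpha(z)=z^\alpha\varphi(z)$ for $|\alpha|\le6$. We normalize $\varphi$ so that $\sum_\alpha\varphi_\alpha\le1$. For a cube $Q=x_Q+(0,\eta)^d$, let $\varphi_{Q,\alpha}(x)=\varphi_\alpha((x-x_Q)/\eta)$.

\begin{lemma}\label{cube}
For real $v,q\in H^4(Q)$ we have, with norms in $L^2(Q)$ and $C$ independent of $Q$,
\begin{align*}
\eta\int_Q\big(|v||\partial q|+|q||\partial v|\big)\le{}&C\sum_{|\alpha|\le6}\Big|\int\varphi_{Q,\alpha}vq\Big|\\
&+C\eta^4\big(\|\partial^4v\|\|q\|+\|v\|\|\partial^4q\|\big)+C\eta^8\|\partial^4v\|\|\partial^4q\| .
\end{align*}
\end{lemma}

In the rest of this section all functions are real. Since $A$ commutes with conjugation, there is a real $w=\one_{[0,1)}(A)w$ with $\|w\|=1$ and $\|w\|_{L^2(B')}^2\ge\Sigma/2$. Let $w_0=\one_{B'}w/\|w\|_{L^2(B')}$. For $0<\rho\le\mu$ and bounded $W$ we set
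\begin{gather*}
\Phi_\rho=\min\Big\{1,\frac{\rho^2}{\min(r,\mu)^2}\Big\},\\
J(\rho,W)=\min\Big\{\int\Phi_\rho\big(v^2+((A+W)v)^2\big):\ v\in D(P_0),\ (v,w_0)=1\Big\}.
\end{gather*}
The integral is the square of a Hilbert norm equivalent to the graph norm of $P_0$. So the minimum is attained, and $J$ is continuous in $\rho$ and in $W\in L^\infty$.

We want to bound $J(\mu,W)$, for which the weight is $1$. The key point is that the cost of increasing $\rho$ can be paid by adding one layer to $W$.

\begin{lemma}\label{step}
There are $\eps\in(0,1/10]$, $C$ and $\mu_0$, depending only on $a$ and $r$, such that the following holds for $\mu\ge\mu_0$. Let $2L\le\sigma\le(1-5\eps)\mu$, and let $W$ be bounded and zero for $r\ge(1-5\eps)\sigma$. Then there is $Z\in C_0^\infty(\{(1-3\eps)\sigma<r<\sigma\})$ such that $|Z|+\mu^{-1}|\partial Z|\le C\mu/\sigma$ and
\[
J\Big(\frac\sigma{1-5\eps},W+Z\Big)\le\exp\Big(C\Big(\frac{\sigma^2}{\mu^2}+\frac1{\sigma^4}\Big)\Big)\,J(\sigma,W).
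\]
\end{lemma}

\begin{proof}
We use two parameters $\eps\in(0,1/10]$ and $\ell\in(0,1]$. Until they are chosen, all constants are independent of them, provided that $\mu\ge\mu_0(\eps,\ell)$. Put $s_k=(1-k\eps)\sigma$, and $\nu=(\mu^2-U_\infty)^{1/2}\in[\mu/2,\mu]$. Note that $s_5\ge\sigma/2\ge L$.

\medskip\noindent{\bf Step 1: the minimization problem.}
In a grid of side $\ell/\mu$, consider the cubes $Q$ which meet $\{s_2\le r\le s_1\}$. For large $\mu$, the $1/\mu$-neighborhood of their union lies in $\{s_3<r<\sigma\}$. For a real vector $\tau=(\tau_{Q,\alpha})$ set
\[
Z_\tau=\kappa\,\frac\mu\sigma\sum_{Q,\alpha}\tau_{Q,\alpha}\varphi_{Q,\alpha},\qquad\kappa=\frac{c_1}{2\sqrt\eps}.
\]
For $0\le\theta\le1$ let
\[
\rho(\theta)=(1-5\eps)^{-\theta}\sigma,\qquad j(\theta)=\min_{|\tau|_\infty\le\theta}J(\rho(\theta),W+Z_\tau).
\]
The function $j$ is continuous and $j(0)=J(\sigma,W)$. We shall bound its upper right derivative $D^+j$.

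Fix $\theta<1$, a minimizing $\tau$ and the corresponding minimizer $v$. Write $\rho=\rho(\theta)$, $\Phi=\Phi_\rho$, $Z=Z_\tau$ and $j=j(\theta)$, so that $\sigma\le\rho\le\min(2\sigma,\mu)$. Set
\[
y=(A+W+Z)v,\qquad p=\Phi y,\qquad q=\frac\mu\sigma\,p .
\]
The Euler--Lagrange equation for $v$ and the self adjointness of $A+W+Z$ show that $p\in D(P_0)$ and $(A+W+Z)p=jw_0-\Phi v$. In particular
\begin{equation}\label{syst}
(P_0+Z-\nu^2)v=y,\qquad(P_0+Z-\nu^2)p=-\Phi v\qquad\text{for }r>s_5 .
\end{equation}
We introduce
\[
\cT=\int_{r>\sigma}\Phi(v^2+y^2),\qquad I=\sum_{Q,\alpha}\Big|\int\varphi_{Q,\alpha}vq\Big|,\qquad X=\cT+\Big(\frac{\sigma^2}{\mu^2}+\frac1{\eps^3\sigma^4}\Big)j .
\]
To estimate $j(\theta')$ for $\theta'>\theta$, we keep $v$ and replace $\tau_{Q,\alpha}$ by
\[
\tau_{Q,\alpha}-(\theta'-\theta)\operatorname{sgn}\int\varphi_{Q,\alpha}vq .
\]
On $\{r\le\sigma\}$ the weight remains equal to $1$, and $y=(\sigma/\mu)q$. Elsewhere the weight is multiplied by at most $(1-5\eps)^{-2(\theta'-\theta)}$. Expanding the square to first order in $\theta'-\theta$, we find
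\begin{equation}\label{dini}
D^+j(\theta)\le20\,\eps\,\cT-2\kappa I .
\end{equation}

\medskip\noindent{\bf Step 2: the size of $v$ and $q$ in the layer.}
By the choice of $\kappa$, Lemma \ref{thin} applies with $t=\eps\sigma$, with $s=s_5$ or $s=s_4$, and with any $R\ge\sigma$. We apply it first to $v$, with $s=s_5$ and $R=\sigma$. Since $\Phi\ge1/16$ for $r\le4\sigma$, we get
\[
\|v\|_{s_4,\sigma}\le C\Big(\frac\sigma\mu\,j^{1/2}+\cT^{1/2}+\frac{j^{1/2}}{\eps^{3/2}\mu\sigma}\Big)\le CX^{1/2}.
\]
We then apply it to $p$, with $s=s_4$ and $R=\mu$. We have $r\Phi^{1/2}\le4\rho$ for $r\le4\mu$, and $\Phi^{1/2}=\rho/\mu$ for $r\ge\mu$. Therefore
\[
\|r\Phi v\|_{s_4,4\mu}\le\sigma\|v\|_{s_4,\sigma}+4\rho\,\cT^{1/2},\qquad\mu\|p\|_{\mu,4\mu}\le\rho\,\cT^{1/2},\qquad\|p\|\le j^{1/2}.
\]
The lemma gives $\mu\|p\|_{s_3,\sigma}\le C\sigma X^{1/2}$, that is, $\|q\|_{s_3,\sigma}\le CX^{1/2}$.

On $\{s_3<r<\sigma\}$ the system \eqref{syst} reads
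\[
\mu^{-2}(P_0+Z-\nu^2)v=\sigma\mu^{-3}q,\qquad\mu^{-2}(P_0+Z-\nu^2)q=-(\mu\sigma)^{-1}v .
\]
In the variable $\mu x$ it is uniformly elliptic, and its principal coefficients have bounded derivatives. In this variable the $C^2$ norm of $\mu^{-2}Z$ is at most $C\kappa\ell^{-2}/\mu$, which is at most $1$ for large $\mu$. We apply the interior $H^2$ estimate, and then the $H^4$ estimate, on balls of radius comparable to $1/\mu$ with bounded overlap. This yields
\begin{equation}\label{H4}
\sum_Q\int_Q\big(v^2+q^2+\mu^{-8}|\partial^4v|^2+\mu^{-8}|\partial^4q|^2\big)\le CX .
\end{equation}

\medskip\noindent{\bf Step 3: the Wronskian.}
Let $\Theta(r)$ be equal to $0$ for $r\le s_2$, equal to $1$ for $r\ge s_1$, and affine in between. We multiply the first equation in \eqref{syst} by $\Theta p$ and the second by $\Theta v$, subtract, and integrate. We obtain
\[
\cT\le\int\Theta\,\Phi\,(y^2+v^2)=\frac1{\eps\mu}\int_{s_2<r<s_1}(q\,Nv-v\,Nq).
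\]
By Lemma \ref{cube} with $\eta=\ell/\mu$ and by \eqref{H4}, it follows that
\[
\cT\le\frac{C_2}{\eps\ell}\,(I+\ell^4X),\qquad C_2\ge1 .
\]
We choose $\ell=(\eps/(2C_2))^{1/3}$. The term containing $X$ is then equal to $X/2$, and we get
\[
\eps\,\cT\le C_3\,\eps^{-1/3}I+\eps(X-\cT).
\]
Inserting this in \eqref{dini}, we have
\[
D^+j(\theta)\le\big(20C_3\eps^{-1/3}-c_1\eps^{-1/2}\big)I+20\,\eps\Big(\frac{\sigma^2}{\mu^2}+\frac1{\eps^3\sigma^4}\Big)j(\theta).
\]
We now fix $\eps$ so small that the coefficient of $I$ is negative. This fixes $\ell$, $\kappa$ and $\mu_0$. The lemma follows from Gronwall's inequality, with $Z=Z_\tau$ for a vector $\tau$ which realizes $j(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mirror}]
It is enough to find $v$ in $D(P_0)$, because $\psi(r/R)v\to v$ in the graph norm as $R\to\infty$. If $L>\mu/2$, we take $W=0$ and $v=w/\|w\|_{L^2(B')}$, for which $\|v\|^2+\|Av\|^2\le4/\Sigma$.

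Assume $L\le\mu/2$. Choose $\sigma_0<\dots<\sigma_n=\mu$ with $\sigma_k=(1-5\eps)\sigma_{k+1}$ and $2L\le\sigma_0\le4L$. Both $u=w$ and $u=Aw$ lie in the range of $\one_{[0,1)}(A)$ and have norm at most $1$. So $\|u\|^2_{L^2(B')}\le\Sigma$, and Proposition \ref{ext} gives $\|u\|^2_{b+3,R}\le CR/\mu$ for $R\le\mu$. A dyadic decomposition of $\{\sigma_0<r<\mu\}$ then shows that
\[
\int\Phi_{\sigma_0}u^2\le\Sigma+C\sum_{k\ge0}4^{-k}\,\frac{2^k\sigma_0}\mu+\frac{\sigma_0^2}{\mu^2}\le\Sigma+C\frac L\mu .
\]
Using $w/\|w\|_{L^2(B')}$ as a test function, we get
\[
J(\sigma_0,0)\le C\Big(1+\frac L{\mu\Sigma}\Big).
\]
We apply Lemma \ref{step} successively with $\sigma=\sigma_0,\dots,\sigma_{n-1}$. The layers obtained have disjoint supports in $\{r>L\}$, and their sum $W$ satisfies \eqref{W}. The $\sigma_k$ form a geometric progression of fixed ratio in $[1,\mu]$, so $\sum_k(\sigma_k^2\mu^{-2}+\sigma_k^{-4})\le C$. Hence $J(\mu,W)\le CJ(\sigma_0,0)$. Since $\Phi_\mu=1$, the minimizer of $J(\mu,W)$ satisfies \eqref{v}.
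\end{proof}

\section{End of the proofs}

\subsection{End of the proof of Theorem \ref{main}}

Assume (iii), and let $V\in\cV_\omega$. By Proposition \ref{upper}, for large $\la$ and $R\ge1$,
\[
\gamma(\la)^2\|\one_{\{r<R\}}\Pi_{\pm\la^2}\|^2\le C\Big(1+\frac{L_\omega}M\Big)\min\Big(1,\frac{M+R}{L_\omega}\Big)\le CR .
\]
For bounded energies the corresponding bound is obvious. Lemma \ref{cluster} gives (i), with a constant $O(R)$. Clearly (i) implies (ii).

Suppose now that (iii) fails. We construct a smooth nonnegative $V\in\cV_\omega$ for which $\gamma$ is not a gain. Fix $C_0\ge1$ such that $r\ge C_0R/2$ implies $|x|\ge2R$ when $R$ is large. Fix a smooth nondecreasing $\vartheta$, equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$.

We define by induction functions $v_j\in\cD$, and smooth potentials $V_j\ge0$ which vanish on $B'$ and are constant for large $r$. Suppose they are known for the indices $k<j$. There are arbitrarily large $\la_j$ such that
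\begin{equation}\label{fail}
\gamma(\la_j)^2\ge j\,\Big(1+\frac{L_\omega(\la_j)}{M(\la_j)}\Big).
\end{equation}
With $C_1$ from Proposition \ref{mirror}, set
\[
L_j=C_0L_\omega(\la_j),\qquad U_j=2C_1\frac{\la_j}{L_j}\,\vartheta(r/L_j),\qquad U=U_j+\sum_{k<j}V_k .
\]
We take $\la_j$ so large that $L_j\ge j$, and that $\{r\ge L_j/2\}$ is at distance greater than $1$ from $B'$ and from the supports of $v_k$ and $\partial V_k$ for $k<j$. We may also require $0\le U\le\la_j$ and $|\nabla U|\le\la_j/2$. Then $U$ vanishes on $B'$, is constant for $r\ge L_j$, and satisfies $(\cC_{\mu,\mu})$ for $\mu\in[\la_j/2,2\la_j]$.

We apply Proposition \ref{lower} to $P_0+U$, and then Proposition \ref{mirror} at the frequency $\mu_j$ that it provides. We obtain $W_j$ and $v_j$ such that, with $C$ independent of $j$, we have $|\mu_j-\la_j|\le C$ and
\begin{equation}\label{vj}
\|v_j\|_{L^2(B')}\ge1,\qquad\|v_j\|^2+\|(P_0+U+W_j-\mu_j^2)v_j\|^2\le C\Big(1+\frac{L_\omega(\la_j)}{M(\la_j)}\Big).
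\end{equation}
Put $V_j=U_j+W_j$. By \eqref{W} and $\mu_j\le2\la_j$,
\[
0\le V_j\le C\la_j/L_j,\qquad|\partial V_j|\le C\la_j^2/L_j .
\]
This completes the induction.

The sum $V=\sum V_j$ is locally finite, smooth and nonnegative. Let us check \eqref{class}. If $|x|,|y|\le R$ and $|x-y|\le\delta\le1$, there is at most one $j$ with $V_j(x)\ne V_j(y)$. For this $j$ we have $R\ge2L_\omega(\la_j)$, so \eqref{L} gives $\omega(R,1/\la_j)\ge\la_j/(2L_\omega(\la_j))$. By the monotonicity properties of a modulus,
\[
|V(x)-V(y)|\le C\,\omega(R,1/\la_j)\min(1,\la_j\delta)\le C\omega(R,\delta).
\]
Thus $V\in\cV_\omega$.

Suppose that $\gamma$ is a gain for a realization $P$ of $P_0+V$. Write $v\in D(P)$ as $\sum_{k\in\mathbb Z}\Pi_{\mu^2+k}v$. We use Lemma \ref{cluster} and the Cauchy--Schwarz inequality for the terms $|k|\le\mu$, and the spectral theorem for the others. For large $\mu$ this gives
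\[
\|v\|^2_{L^2(B')}\le C\big(\gamma(\mu)^{-2}+\mu^{-2}\big)\big(\|v\|^2+\|(P-\mu^2)v\|^2\big).
\]
We take $v=v_j$ and $\mu=\mu_j$. The potentials $V_k$ with $k>j$ vanish on the support of $v_j$. So \eqref{vj}, \eqref{fail} and $L_\omega(\la_j)\le\la_j$ yield $1\le C(j^{-1}+\la_j^{-1})$. This is false for large $j$. Hence (ii) fails.\qed

\subsection{Proofs of Theorems \ref{quad} and \ref{kato}}

For $\omega=1+R\delta$ we have $\la/2\le L_\omega(\la)\le\la$, so $1+L_\omega/M$ is comparable to $\la/M$. The condition in Theorem \ref{quad} is therefore sufficient, by Theorem \ref{main}. Conversely, let $\gamma$ be a gain for $P$. By Lemma \ref{moll}, Proposition \ref{lower} applies for large $\la$. Together with Lemma \ref{cluster} it gives
\[
\gamma(\la)^2\,\frac{M(\la)}\la\le C\gamma(\mu)^2\|\one_{B'}\Pi_{\mu^2}\|^2\le C .
\]
This proves Theorem \ref{quad}.

In Theorem \ref{kato}, (ii) and (iii) are equivalent by Theorem \ref{quad}, and (ii) implies (i).

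Assume (i), and let $w$ be as in (iv) with $\|w\|=1$. By Lemma \ref{cluster} and duality, $\|\Pi_{\la^2+k}w\|^2\le C/\la$ for $|k|\le\la$. So for a small $c>0$ and large $\la$, the spectral measure of $w$ gives mass at most $1/2$ to $[\la^2-c\la,\la^2+c\la]$. Hence $\|(P-\la^2)w\|\ge c\la/2$. Since $\|Vw\|\le C$, we obtain (iv).

Assume (iv), and let $V\in\cV_2$. In the proof of Proposition \ref{upper} we may apply (iv) to $\chi u$. By \eqref{chiu} and the bounds which follow it, this gives $\|\chi u\|\le CL^{-1/2}$. So that proposition holds with $M$ replaced by $1$, and Lemma \ref{cluster} gives (ii).\qed

\subsection{Proof of Corollary \ref{geo}}

We use two results of the theory of Melrose and Sj\"ostrand \cite{MS}; see \cite[Section 24.3 and Theorem 24.5.3]{H}. Neither requires uniqueness of the flow, a fact also used in \cite[Section 7]{BB}.
\begin{itemize}
\item[(a)] A sequence of normalized compressed generalized bicharacteristics, defined on a compact time interval and lying over a compact set, has a subsequence converging uniformly to such a curve.
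\item[(b)] If $(\partial_t^2+P_0)u=0$ with the Dirichlet condition, the boundary wave front set of $u$ is a union of maximal generalized bicharacteristics. Outside its projection, $u$ is smooth up to the boundary.
\end{itemize}
What follows is a form of the classical deduction of resolvent bounds from (b).

Fix $R>r_0$. By (a) and a diagonal argument, there is $T$ such that no generalized bicharacteristic stays over $\{r\le R\}$ during a time $T$. The function $r$ is convex along geodesics in $\{r>R\}$, so a bicharacteristic which leaves $\{r\le R\}$ does not return. By (b) and finite speed of propagation, if $w\in L^2$ is supported in $\{r\le R\}$ and $t>T$, then $\cos(t\sqrt{P_0})w$ is smooth on $\overline\Omega\cap\{r\le R\}$. By the closed graph theorem and Rellich's theorem, the operator $\one_{\{r<R\}}\cos(t\sqrt{P_0})\one_{\{r<R\}}$ is compact for $t>T$.

Suppose that (iv) of Theorem \ref{kato} fails. Then for some $R$ there are $\la_k\to\infty$ and unit vectors $w_k$, supported in $\{r<R\}$, with $\|(P_0-\la_k^2)w_k\|=o(\la_k)$. It follows that $\|(\sqrt{P_0}-\la_k)w_k\|\to0$. So $w_k$ tends weakly to $0$, and $\cos(t\sqrt{P_0})w_k-\cos(t\la_k)w_k\to0$. By compactness, $\cos(t\la_k)\to0$ for every $t>T$. This contradicts $\cos(2t\la_k)=2\cos^2(t\la_k)-1$. Thus $M$ is bounded, and Theorem \ref{main} gives the last assertion.\qed

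\section{Appendix}

\subsection{The distance function}

We prove Lemma \ref{dist}. Interpolating between the two conditions in \eqref{symb}, on balls of radius $|x|/2$, we get $\partial^2g=o(|x|^{-2})$. So the Christoffel symbols are $o(|x|^{-1})$, the curvature tensor $\mathrm{Rm}$ is $o(|x|^{-2})$, and $\nabla\mathrm{Rm}=O(|x|^{-3})$. The function $n(x)=(\sum g_{jk}(x)x_jx_k)^{1/2}$ is comparable to $|x|$ and satisfies
\[
|\nabla n|=1+o(1),\qquad\nabla^2(n^2/2)=g+o(1),\qquad x\cdot\partial n=(1+o(1))\,n .
\]
Take $r_0$ large and set $\mathcal M=\{|x|>R_0:\ n\ge r_0\}$. Its boundary $Y=\{n=r_0\}$ is a smooth compact hypersurface, with second fundamental form $(1+o(1))/r_0$. Every component of $\mathcal M$ meets $Y$.

For $y\in Y$, let $\Psi(y,t)$, $t\ge r_0$, be the unit speed geodesic which leaves $y$ at time $r_0$ along the outer normal. As long as it stays in $\mathcal M$ we have $1/2\le(n^2/2)''\le2$, and the initial derivative of $n^2/2$ lies in $[r_0/2,2r_0]$. So $n$ increases for all $t$, and $t/\sqrt2\le n\le\sqrt2\,t$.

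Let $N$ be the velocity and $\mathcal R=\mathrm{Rm}(\cdot,N)N$. For large $r_0$ we have $t^2|\mathcal R|\le1/8$. Up to the first focal point, the shape operator $S$ of the parallel hypersurfaces solves the Riccati equation $S'+S^2+\mathcal R=0$ on $N^\perp$. Thus $\widetilde S=tS$ satisfies
\[
t\widetilde S'=\widetilde S-\widetilde S^2-t^2\mathcal R .
\]
Its eigenvalues start in $(3/4,2)$. On a unit eigenvector with eigenvalue $3/4$, the quadratic form of the right side is at least $3/16-1/8>0$. For the eigenvalue $2$ it is negative. So the eigenvalues cannot leave this interval, and
\begin{equation}\label{S}
\frac3{4t}\le S\le\frac2t\qquad\text{on }N^\perp .
\end{equation}
In particular there is no focal point. Hence $\Psi:Y\times[r_0,\infty)\to\mathcal M$ is a proper local diffeomorphism with $\Psi^{-1}(Y)=Y\times\{r_0\}$. It is a covering with one sheet, that is, a diffeomorphism. We define $r(\Psi(y,t))=t$, and $r=r_0$ outside $\mathcal M$. By the Gauss lemma, $\nabla r=N$. Moreover $\nabla^2r=S$, where $S$ is extended by $SN=0$.

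It remains to estimate $h$. Differentiating $\nabla_NS+S^2+\mathcal R=0$ in the direction of a unit vector $\xi$, and commuting the derivatives, we get
\[
(\nabla_N\nabla S)(\xi)+\nabla_{S\xi}S+(\nabla_\xi S)S+S\,\nabla_\xi S=O(r^{-3}).
\]
Let $\Xi$ be the restriction of the $3$-tensor $\nabla S$ to $N^\perp$. The space $N^\perp$ is parallel along the geodesics and is preserved by $S$. In each of the last three terms on the left, $S$ acts on one argument of $\Xi$. By \eqref{S},
\[
\tfrac12N|\Xi|^2\le-\frac9{4r}|\Xi|^2+Cr^{-3}|\Xi| .
\]
Since $9/4>2$, this gives $|\Xi|\le Cr^{-2}$. The other components of $\nabla S$ are given by $\nabla_NS=-S^2-\mathcal R$, by $(\nabla_\xi S)N=-S^2\xi$ and by the symmetry of $S$. So $|\nabla S|\le Cr^{-2}$. As $h=\operatorname{tr}S-N\log\sqrt{\det g}$, the estimates \eqref{r} follow.\qed

\subsection{Proofs of the technical lemmas}

\begin{proof}[Proof of Lemma \ref{thin}]
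Assume first that $u$ vanishes for large $r$. Fix a smooth $\chi_0$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[6,\infty)$, with $\chi_0'>0$ on $(0,6)$. Put $\chi=\chi_0((r-s)/t)$, $\beta=\chi^2$ and $f=r\beta$. Then $|f^{(k)}|\le Cs/t^k$ for $k=1,2,3$. On $[s+t,s+5t]$ we have $\chi\ge c$ and $r\beta'\ge cs/t$. Set
\[
\cE=\int\big(\beta|\nabla u|^2+r\beta'|Nu|^2\big),\qquad\cB=s^{1/2}t^{-3/2}\|u\|_{s,\infty},
\]
and note that $s^{-1}\le t^{-1}\le s^{1/2}t^{-3/2}$.

We use \eqref{mor} with $U=0$ and $E=\nu^2$. By \eqref{r}, its left side is at least $\cE$. On the right side we have $(P_0-\nu^2)u=F-Zu$, and
\begin{gather*}
\|r^{-1}\cX u\|\le C(\cE^{1/2}+\cB),\\
\|\cX u\|_{s+t,s+5t}\le C\sqrt{st}\,(\cE^{1/2}+\cB),\qquad\|Zu\|\le\frac{Cc_1\nu}{\sqrt{st}}\|\chi u\| .
\end{gather*}
In the last term of \eqref{mor}, we write $\nabla(f'+fh)=(f''+f'h)N+f\nabla h$. The first part contributes
\[
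\frac12\int\big(f'''+2f''h+f'(Nh+h^2)\big)|u|^2=O(\cB^2).
\]
The second contributes $O(\cB\,\cE^{1/2})$, since $|f\nabla h|\le C\beta/s$. Altogether
\[
\cE^{1/2}\le C\big(\|rF\|_{s,\infty}+c_1\nu\|\chi u\|+\cB\big).
\]
On the other hand $|Z|\le\nu/t$, so \eqref{en} with $\zeta=\chi$ gives
\[
\nu^2\|\chi u\|^2\le2\cE+C\cB^2+\nu\|\chi u\|\,\cB+\|rF\|_{s,\infty}\,\cB .
\]
If $c_1$ is small enough, these two inequalities imply
\begin{equation}\label{vir}
\nu\|\chi u\|\le C\big(\|rF\|_{s,\infty}+\cB\big).
\end{equation}

For general $u$ we apply \eqref{vir} to $\psi(r/R)u$. The commutator satisfies
\[
\|r[P_0,\psi(r/R)]u\|\le C\big(\|\nabla u\|_{2R,3R}+\|u\|_{2R,3R}\big)\le C\big(\nu\|u\|_{R,4R}+\|F\|_{R,4R}\big),
\]
by \eqref{en} and because $Z=0$ for $r>R$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cube}]
By scaling we may assume $Q=(0,1)^d$. Let $v_0,q_0$ be the orthogonal projections of $v,q$ on the polynomials of degree at most $3$. By the Poincar\'e inequality, $\|v-v_0\|_{H^1}\le C\|\partial^4v\|$. Also $\|v_0\|_{H^1}\le C\|v_0\|\le C\|v\|$, and the same estimates hold for $q$. With
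\[
\cB=\|\partial^4v\|\|q\|+\|v\|\|\partial^4q\|+\|\partial^4v\|\|\partial^4q\|,
\]
we deduce that
\[
\int_Q\big(|v||\partial q|+|q||\partial v|\big)\le C\|v_0\|\|q_0\|+C\cB,\qquad\int_Q|vq-v_0q_0|\le C\cB .
\]
The map $z\mapsto\sum_{|\alpha|\le6}|\int\varphi_\alpha z|$ is a norm on the polynomials $z$ of degree at most $6$, because its vanishing implies $\int\varphi z^2=0$. A product of two nonzero polynomials is nonzero. By homogeneity and compactness of the unit spheres, we therefore have
\[
\|v_0\|\|q_0\|\le C\sum_{|\alpha|\le6}\Big|\int\varphi_\alpha v_0q_0\Big|\le C\sum_{|\alpha|\le6}\Big|\int\varphi_\alpha vq\Big|+C\cB .
\]
This proves the lemma.
\end{proof}

\end{document}
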